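# Individually fair clustering from two greedy packings and one flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that individually fair $k$-clustering with $\ell_p$ cost has a deterministic $(7^p,3)$-bicriteria approximation for every $p\ge1$. This implies both parts of the main theorem of Vakilian and Yalçıner, whose guarantees are $(16^p+\varepsilon,3)$ for $p>1$ and $(7.081+\varepsilon,3)$ for $p=1$. The algorithm solves the natural linear program, greedily builds two families of disjoint sets, and computes one minimum-cost flow.

## 1. Introduction

Let $(P,d)$ be a metric space with $n$ points, let $1\le k\le n$ be an integer, and let $p,\alpha\ge1$. Write $B(v,s)=\{u\in P:d(v,u)\le s\}$. The *fair radius* $r(v)$ is the least $s$ with $|B(v,s)|\ge n/k$. A set $S\subseteq P$ of $k$ centers is *$\alpha$-fair* if $d(v,S)\le\alpha r(v)$ for all $v$. Its *cost* is $\sum_v d(v,S)^p$.

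Let $\mathrm{OPT}$ be the least cost of an $\alpha$-fair set, or $\infty$ if there is none. A *$(\beta,\gamma)$-approximation* returns a $\gamma\alpha$-fair set of cost at most $\beta\cdot\mathrm{OPT}$.

### Previous results

This notion of fairness is due to Jung, Kannan and Lutz [JKL]. The main guarantees in general metrics are as follows.

| | Cost, $p=1$ | Cost, $p>1$ | Fairness |
|---|---|---|---|
| Mahabadi and Vakilian [MV] | $84$ | $p^{O(p)}$ | $7$ |
| Chakrabarty and Negahbani [CN] | $8$ | $2^{p+2}$ | $8$ |
| Vakilian and Yalçıner [VY, Theorem 3.4] | $7.081+\varepsilon$ | $16^p+\varepsilon$ | $3$ |
| **This paper** | $7$ | $7^p$ | $3$ |

In the November 2026 account of Dabas, Khuller and Maiti [DKM], the result of [VY] is still the best established one for fair $k$-median in general metrics. That paper also refutes the subroutine behind a recently claimed $(4,2)$ guarantee.

The proof in [VY] reduces the problem to facility location under a matroid constraint and then splits in two.

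- For $p>1$, it extends Swamy's rounding [Sw]. It consolidates clients, rounds to a half-integral solution, clusters again, and rounds by matroid intersection.
- For $p=1$, it invokes the matroid median algorithm of Krishnaswamy, Li and Sandeep [KLS], which uses iterative LP rounding over randomly shifted distance scales.

For the related data placement problem with $p=1$, Etesami [Et] recently obtained the ratio $1+2e$ without iterative rounding. That algorithm uses a flow network with a layer of balls for every distance scale, similar to the one in [BCCN], and optimizes over a shift of the scales.

### What is new

We allow arbitrary radii $\rho(v)\ge0$. Writing $y(A)=\sum_{u\in A}y_u$, the natural relaxation is

$$
\begin{aligned}
\mathrm{LP}=\min\ &\sum_{v,u\in P}x_{vu}\,d(v,u)^p\\
\text{subject to }\ &\textstyle\sum_u x_{vu}=1,\qquad y(B(v,\rho(v)))\ge1 &&(v\in P),\\
&0\le x_{vu}\le y_u\le1 &&(v,u\in P),\\
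&y(P)\le k.
\end{aligned}
$$

**Theorem.** *For every $p\ge1$ there is a deterministic polynomial-time algorithm that, whenever this program is feasible, finds a set $S$ of $k$ centers with*

$$
d(v,S)\le3\rho(v)\quad\text{for all }v\in P,
\qquad\qquad
\sum_{v\in P} d(v,S)^p\le7^p\,\mathrm{LP}.
$$

**Corollary.** *For all $p,\alpha\ge1$, $\alpha$-fair $k$-clustering has a polynomial-time $(7^p,3)$-approximation.*

*Proof.* Take $\rho=\alpha r$. The program is feasible, since $y_u=k/n$ and $x_{vu}=1/n$ is a solution. Every $\alpha$-fair set gives an integral solution of the same cost, so $\mathrm{LP}\le\mathrm{OPT}$. ∎

As usual, we treat the numbers $d(v,u)^p$ as given exactly. Section 4 comments on precision.

One argument covers every $p\ge1$. It needs no matroids, half-integral solutions, iterative rounding, distance scales or shifts. Its only outside ingredients are two textbook facts [Sch]:

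- Linear programs can be solved in polynomial time.
- A feasible, bounded minimum-cost circulation problem with integer arc bounds has an integral optimum, which can be found in polynomial time.

Several ideas are borrowed. Greedy packing by radius comes from Hochbaum and Shmoys [HS] and Plesník [Pl]. Disjoint neighborhoods of cheap representatives come from [CGTS, CL]. Minimizing a linear upper bound on the cost over an integral polytope follows [Sw].

The new idea is to enforce fairness by packing *unions of two balls*. This packing also gives every point a backup center. If two points are close compared with their backup distances, then two small balls around them cannot together hold a unit of LP mass. The two points must therefore use largely the same mass, so one can represent the other. The lemma in Section 3 makes this precise.

## 2. The algorithm

To *pack* an ordered list of nonempty sets, scan the list and keep each set that is disjoint from all sets kept so far. The kept sets are pairwise disjoint, and every listed set meets a kept set that comes no later in the list.

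### Step 1: Solve the LP

Let $(x,y)$ be an optimal solution, and put

$$
c_v=\Big(\sum_u x_{vu}\,d(v,u)^p\Big)^{1/p},
\qquad\text{so that}\qquad \sum_v c_v^p=\mathrm{LP}.
$$

Call a set $A\subseteq P$ *heavy* if $y(A)\ge1$.

### Step 2: Pack the backup sets

Let $\mathcal H$ be the family of heavy sets of the form $B(a,s)\cup B(b,t)$, where $a,b\in P$ and $s,t\ge0$. It has at most $n^4$ members and includes every heavy ball. Pack $\mathcal H$ in order of nondecreasing diameter, and let $\mathcal W$ be the family of kept sets.

We will open a center in every $W\in\mathcal W$. Each point $v$ will then have a center within its *backup distance*

$$
g(v)=\min_{W\in\mathcal W}\ \max_{w\in W}d(v,w).
$$

The triangle inequality gives $g(v')\le g(v)+d(v,v')$ for all $v,v'$. Every $H\in\mathcal H$ meets a kept set of no larger diameter, so

$$
g(v)\le\max_{h\in H}d(v,h)+\operatorname{diam}H
\qquad(v\in P,\ H\in\mathcal H). \tag{1}
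$$

In particular,

$$
g(v)\le3s\quad\text{whenever }B(v,s)\text{ is heavy}. \tag{2}
$$

### Step 3: Pack the cores

For each $v$ with $g(v)>0$, define its *core*

$$
K_v=\{u\in P:d(v,u)<g(v)/6\}.
$$

Pack the cores in order of nondecreasing $c_v/g(v)$, and let $\mathcal K$ be the family of kept cores. Each such $v$ has a *representative* $j$, possibly $v$ itself, with

$$
K_j\in\mathcal K,\qquad K_j\cap K_v\ne\emptyset,\qquad
\frac{c_j}{g(j)}\le\frac{c_v}{g(v)}. \tag{3}
$$

We will open at most one center in $K_j$. The point $v$ can use that center if it exists, and its backup otherwise. The resulting cost is an affine function of the opening vector $z$:

$$
\Phi_v(z)=\sum_{u\in K_j}z_u\,d(v,u)^p+\big(1-z(K_j)\big)\,g(v)^p.
$$

If $g(v)=0$, put $\Phi_v=0$.

### Step 4: Compute one flow

Minimize $\sum_v\Phi_v(z)$ over $z\in[0,1]^P$ subject to

$$
z(W)\ge1\ \ (W\in\mathcal W),\qquad
z(K)\le1\ \ (K\in\mathcal K),\qquad
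z(P)\le k. \tag{4}
$$

The vector $y$ is feasible. Indeed, each $W\in\mathcal W$ is heavy. Each core $K_v$ is a ball around $v$ of radius less than $g(v)/6$, so by (2) it is not heavy.

This is a minimum-cost circulation problem. Extend each of $\mathcal W$ and $\mathcal K$ to a partition of $P$ by adding one leftover part. Use these parts as the left and right nodes of a network with the following arcs.

- Each point $u$ is an arc of capacity $1$ from its left part to its right part. It carries the flow $z_u$.
- The source has an arc to each left node, with lower bound $1$ for members of $\mathcal W$.
- Each right node has an arc to the sink, with capacity $1$ for members of $\mathcal K$.
- An arc of capacity $k$ returns from the sink to the source.

We can therefore find an integral optimum $z^*$ in polynomial time. Output $S=\{u:z^*_u=1\}$, adding arbitrary points if it has fewer than $k$.

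## 3. Analysis

The set $S$ meets every $W\in\mathcal W$, and every ball $B(v,\rho(v))$ is heavy. So (2) gives

$$
d(v,S)\le g(v)\le3\rho(v),
$$

which is the fairness guarantee.

Since $z^*$ opens at most one point in each kept core, $\Phi_v(z^*)$ equals either $g(v)^p$ or $d(v,u)^p$ for some $u\in S$. Hence

$$
\sum_v d(v,S)^p\le\sum_v\Phi_v(z^*)\le\sum_v\Phi_v(y).
$$

The following lemma therefore completes the proof of the theorem.

**Lemma.** *For every $v\in P$, we have $\Phi_v(y)\le(7c_v)^p$.*

*Proof.* Assume $g(v)>0$, and let $j$ be the representative of $v$. Rescale distances so that $g(v)=6$, and write $g(j)=6\theta$ and $\delta=d(v,j)$. The cores of $v$ and $j$ have radii $1$ and $\theta$, and they meet. Also $6\theta\le6+\delta$. Therefore

$$
\delta<1+\theta\qquad\text{and}\qquad\theta<7/5. \tag{5}
$$

Draw a random point $u$ with probability $x_{ju}$, and define three functions of $u$:

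- $X$ is the least $s\ge0$ such that $u\in B(v,s)$ or the set $B(v,s)\cup B(j,d(j,u))$ is heavy.
- $Y=d(j,u)/\theta$. Thus $u\in K_j$ exactly when $Y<1$.
- $Z=d(v,u)$ if $Y<1$, and $Z=6$ otherwise.

Write $\|X\|=(\mathbb E X^p)^{1/p}$. We prove four claims.

**(a) $\|Z\|^p=\Phi_v(y)$.** It suffices to show that $x_{ju}=y_u$ for all $u\in K_j$. Since $K_j$ is not heavy, some of the assignment of $j$ goes outside $K_j$. If $x_{ju}<y_u$ for some $u\in K_j$, moving a little of that assignment to $u$ would lower the LP cost, contradicting optimality.

**(b) $\|Y\|\le c_v$.** We have $\|Y\|=c_j/\theta$, which is at most $c_v$ by (3).

**(c) $\|X\|\le c_v$.** Fix $s\ge0$ and let $T=\{u\in P:X(u)>s\}$. Suppose $T$ is nonempty, and let $u^*$ be a point of $T$ farthest from $j$. The sets $T$ and $B(v,s)$ are disjoint. Both lie in $B(v,s)\cup B(j,d(j,u^*))$, which is not heavy because $X(u^*)>s$. Thus

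$$
\Pr[X>s]\le y(T)\le1-y(B(v,s))\le\sum_{w:\,d(v,w)>s}x_{vw}.
$$

The inequality between the two ends also holds when $T$ is empty. Integrating it against $p\,s^{p-1}\,ds$ gives $\mathbb E X^p\le c_v^p$.

**(d) If $\delta\le2$, then $Z\le X+6Y$ for every $u$. If $\delta>2$, then $Z\le2X+5Y$ for every $u$.**

Fix $u$. Both inequalities are clear if $Y\ge2$, so assume $Y<2$. We always have

$$
X\le d(v,u)\le\delta+\theta Y.
$$

We first record what happens when $X<d(v,u)$. In that case $H=B(v,X)\cup B(j,\theta Y)$ is heavy. Moreover $\theta Y\le\delta+X$, since otherwise $H=B(j,\theta Y)$ and (2) would give $6\theta\le3\theta Y$. So $H$ lies within $\delta+\theta Y$ of $v$, lies within $\delta+X$ of $j$, and has diameter at most $\delta+X+\theta Y$. Applying (1) at $v$ and at $j$ gives

$$
6\le2\delta+X+2\theta Y, \tag{6}
$$

$$
6\theta\le2\delta+2X+\theta Y. \tag{7}
$$

*Case $\delta\le2$.* The claim is immediate if $Y\ge1$ or $X=d(v,u)$. Otherwise, (6) and (5) give

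$$
Z\le\delta+\theta Y\le(6-2\delta)+\theta Y\le X+3\theta Y\le X+6Y.
$$

*Case $\delta>2$.* Here $\theta>1$ by (5). We claim that

$$
2X+2\theta Y\ge1+\theta+\theta\min(Y,1). \tag{8}
$$

If $X=d(v,u)$, the triangle inequality shows that the left side is at least $2\delta>4>1+2\theta$. Otherwise, by (7) and (5), it is at least

$$
6\theta-2\delta+\theta Y>4\theta-2+\theta Y>1+\theta+\theta Y.
$$

This proves (8). If $Y<1$, then (5) and (8) give

$$
Z\le\delta+\theta Y\le2X+2\theta Y\le2X+5Y.
$$

If $Y\ge1$, adding $(5-2\theta)Y\ge5-2\theta$ to (8) gives $2X+5Y\ge6=Z$. This proves (d).

The number $\delta$ does not depend on $u$. So (b), (c), (d) and Minkowski's inequality give $\|Z\|\le7c_v$ in either case. By (a), this is the lemma. ∎

## 4. Remarks

**Precision.** For non-integral $p$, the numbers $d(v,u)^p$ may be irrational. Round them up to rationals within a factor $1+\eta$, preserving their strict order. Fairness is unaffected. Step 1 loses a factor $1+\eta$ in cost, the ordering by $c_v^p/g(v)^p$ loses $(1+\eta)^2$, and Step 4 loses $1+\eta$. The ratio becomes $7^p(1+\eta)^4$. For $\eta=10^{-3}$ this is below $7.03\cdot7^{p-1}$, which still implies both bounds of [VY].

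**The range of $p$.** The cost factor computed in Appendix A of [VY] is

$$
4\cdot16^{p-1}+(8/7)^{p-1}(4\cdot3^{p-1}+2)\,3^p.
$$

It tends to $22$ as $p\to1$, so that calculation yields the stated $16^p$ only for $p$ bounded away from $1$. The proof above covers the whole stated range.

**Why matroids disappear.** The reduction in [VY] encodes fairness as a matroid constraint, and its rounding must then provide backup centers separately. Here the single family $\mathcal W$ does both jobs. We therefore neither use nor reprove the auxiliary theorem of [VY] on general matroids.
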